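\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\be}{\mathbf e}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Nm}{\mathrm N}

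\begin{document}

\title[FINITELY MANY QUADRATIC TWISTS]
{Finitely many quadratic twists detect and determine
the Hilbert newforms of all weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix a totally real field and an ideal $\fn$ prime to $2$.
Consider the Hilbert newforms with trivial central character, of all
weights and of all levels dividing $2^r\fn$ for some $r$.
We show that there is one finite set of quadratic characters such that
each of these forms has a nonzero central $L$-value for some twist in
the set, and is determined by the ratios of these finitely many values.
Thus the first nonvanishing quadratic twist is bounded independently
of the weight. For level one over $\QQ$, results of this kind were
recently obtained by Jin \cite{JI}.
Our proof shows that the Fourier coefficients of the corresponding
forms of half-integral weight generate a finite module over a
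Noetherian $2$-adic ring.
As an application, we give a lower bound for the number of
nonvanishing twists which is uniform in the weight.
\end{abstract}

\maketitle

\section{Introduction and statement of results}\label{sect1}

Let $F$ be a totally real field with ring of integers $\OO$.
A {\em Hilbert newform} of weight $2k=(2k_\sigma)$ with trivial
central character generates a cuspidal representation $\pi$ of
$PGL_2(\mathbb A_F)$ whose component at each real place $\sigma$ is the
discrete series of weight $2k_\sigma\geq 2$.
We identify the form with $\pi$.
We fix an ideal $\fn$ prime to $2$, and write
\begin{align*}
 \cA&:=\text{the set of all such $\pi$, of any weight, whose conductor}\\
 &\qquad\text{divides $2^r\fn$ for some $r\geq0$},\\
 \cQ&:=\text{the set of idele class characters $\chi$ of $F$ with $\chi^2=1$},\\
 \chi_\xi&:=\text{the element of $\cQ$ attached to $F(\sqrt\xi)/F$},\\
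 L(\pi,\chi)&:=\text{the central value $L(1/2,\pi\otimes\chi)$,
 without gamma factors}.
\end{align*}

Two general facts about these values are known.
First, they do not all vanish.
Waldspurger \cite{WA3} and Friedberg-Hoffstein \cite{FH} proved:
\begin{enumerate}
\item[(N)]
if $\pi\otimes\chi_0$ has root number $+1$, where $\chi_0\in\cQ$,
then $L(\pi,\chi)\ne0$ for some $\chi\in\cQ$ which agrees with
$\chi_0$ on any prescribed finite set of places.
\end{enumerate}
Second, they determine $\pi$.
Luo-Ramakrishnan \cite{LR} over $\QQ$, and Li \cite{LI} over number
fields, proved a theorem which for our forms reads:
\begin{enumerate}
\item[(D)]
if $L(\pi,\chi)=\beta L(\pi',\chi)$ for a constant $\beta\ne0$ and all
$\chi\in\cQ$, then $\pi=\pi'$.
\end{enumerate}
It is natural to ask how many characters are needed in these
statements. Hoffstein and Kontorovich \cite{HK} studied the problem of
the {\em first nonvanishing quadratic twist} in terms of the level
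and the weight. The bounds given by analytic methods grow with both.

There has been recent progress for level one over $\QQ$.
Jin \cite{JI} proved Zagier's conjecture that the central value is
nonzero when the weight is divisible by $4$. He also exhibited, for
each class of weights modulo $4$, three quadratic twists whose central
values never vanish and whose ratios determine the eigenform.
In \cite{P1,P2}, the Hecke algebra of level one modulo $2$ is used to
bound, uniformly in the weight, the number of eigenforms for which a
given twist vanishes.

We will show that a finite set of twists suffices over every totally
real field and at every level.

\begin{thm}\label{thm1.1}
There is a finite set $\cX\subset\cQ$, depending only on $F$ and $\fn$,
with the following properties.
\begin{enumerate}
\item
For every $\pi\in\cA$ there is $\chi\in\cX$ with $L(\pi,\chi)\ne0$.
\item
If $\pi,\pi'\in\cA$, and $L(\pi,\chi)=\beta L(\pi',\chi)$ for a
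constant $\beta\neq0$ and all $\chi\in\cX$, then $\pi=\pi'$.
\end{enumerate}
\end{thm}

The weights need not be parallel, and in (2) the two forms are not
assumed to have the same weight or level.
The assertion (1) comes from a finiteness property of an
{\em arbitrary} set of twists, however thin.

\begin{thm}\label{thm1.2}
Every subset $\cY\subset\cQ$ has a finite subset $\cY_0$ such that,
for all $\pi\in\cA$,
$$L(\pi,\chi)=0\ \text{ for all }\chi\in\cY_0
 \quad\Longrightarrow\quad
 L(\pi,\chi)=0\ \text{ for all }\chi\in\cY.$$
\end{thm}

We derive both theorems from Theorem \ref{thm5.1}.
There we regard the $\xi$th Fourier coefficient of a form of
half-integral weight attached to $\pi$ as a function of $\pi$, and we
show that these functions generate a finite module over a Noetherian
ring. By Nakayama's lemma this is a question modulo $2$.
The square of a form of half-integral weight has integral weight,
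and modulo $2$ it retains all the Fourier coefficients of the
original form. The question can therefore be answered by means of
Galois representations.

The passage from half-integral to integral weight modulo $2$,
followed by an application of Galois representations, is due to
Ono and Skinner \cite{OS}. They treated one form over $\QQ$ at a time,
multiplying it by a theta series.
Congruences modulo $2$ give uniformity in the weight for level one
in \cite{P1,P2}, and a $2$-adic comparison of different weights
appears in \cite{JI}. Our argument needs no explicit description of a
Hecke algebra, and no hypothesis on the residual representations.

\begin{rem}
{\rm
Zagier's conjecture does not carry over to other fields.
The base change to $\QQ(\sqrt5)$ of the cusp form of level one and
weight $18$ has level one and root number $+1$, and its central value
is zero. The dependence of $\cX$ on $\fn$ is also necessary.
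Over $\QQ$, a newform with root number $-1$ and prime level $N$, where
$\chi(-N)=1$ for all $\chi\in\cX$, has vanishing central value for
every twist in $\cX$.
In contrast with \cite{JI}, our proof does not exhibit the set $\cX$.
}
\end{rem}

In the last section we apply the same method to count nonvanishing
twists uniformly over $\cA$ (Theorem \ref{thm6.1}).

\section{Waldspurger's formula}\label{sect2}

In this section we recall the results on half-integral weight which we
need, and use them to attach to each $\pi$ forms whose level away from
$2$ is bounded.

For totally positive $\xi\in F$ and a vector $m=(m_\sigma)$, set
$\xi^m:=\prod_\sigma\sigma(\xi)^{m_\sigma}$ and
$\be(\xi z):=\exp(2\pi i\sum_\sigma\sigma(\xi)z_\sigma)$.
For a finite set $S$ of finite places, $\OO_S$ is the ring of
$S$-integers and $F_S:=\prod_{v\in S}F_v$.

Let $S_0$ be the set of places above a finite set of rational primes.
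We take it so large that it contains the divisors of $2\fn$, of the
discriminant of $F$, and of a rational prime $p_0$ unramified in $F$.
We also require that $\OO_{S_0}$ be a principal ideal domain whose units
take all possible signs. Fix a finite set $\Sigma$ of representatives
for $\OO_{S_0}^\times$ modulo squares, and put
$$\cA^+:=\{\pi\otimes\chi_s\mid\pi\in\cA,\ s\in\Sigma\}.$$
The members of $\cA^+$ are unramified outside $S_0$, and have bounded
conductors at the odd places.
The valuations of the $S_0$-units form a subgroup of finite index in
$\ZZ^{S_0}$. Hence there is a compact set $C\subset F_{S_0}^\times$,
stable under the local units, such that every $\chi\in\cQ$ can be
written as
\begin{equation}\label{eqn2.1}
 \chi=\chi_{s\xi},\qquad s\in\Sigma,\quad
 \xi\in\OO_{S_0}\cap C\ \text{ totally positive and squarefree}.
\end{equation}
Here and below, ``squarefree'' refers to the ring $\OO_{S_0}$.

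For positive integers $M\mid M'$, set
$$\Gamma(M,M'):=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in SL_2(\OO)
 \ \Big|\ a\equiv d\equiv1\ (M),\ \ b\equiv c\equiv0\ (M')\right\}.$$
We always assume that $M$ is divisible by $8$ times the discriminant
of $F$. Forms of weight $k+\frac12$ are defined by means of the
automorphy factor of $\theta(z)=\sum_{x\in\OO}\be(x^2z)$.
The product of forms of weights $k+\frac12$ and $k'+\frac12$ on
$\Gamma(M,M')$ is a form of weight $k+k'+1$ on that group.
We use two standard rationality facts (see \cite{SH1,SH2};
multiplication by $\theta$ reduces them to integral weight).
\begin{enumerate}
\item[(R1)]
The Fourier coefficients of a form generate a finitely generated
additive subgroup of $\CC$.
\item[(R2)]
Let $\tau$ be an automorphism of $\CC$ fixing every conjugate of $F$
pointwise. Applying $\tau$ to the coefficients of a cusp form $g$ on
$\Gamma(M,M')$ gives a cusp form $g^\tau$ of the same weight on the same
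group.
\end{enumerate}

Let $\psi$ be the standard additive character of $\mathbb A_F/F$, and
put $\psi_\xi(x):=\psi(\xi x)$. Let $m(a)$ be the standard lift of
$\mathrm{diag}(a,a^{-1})$ to the metaplectic group.

\begin{thm}[Waldspurger \cite{WA1,WA2,WA3}, Baruch-Mao \cite{BM}]
\label{thm2.1}
Let $\pi\in\cA^+$ have weight $2k$, and suppose
$L(\pi,\chi_{\xi_1})\ne0$ with $\xi_1$ totally positive.
Let $\tilde\pi$ be the theta lift of $\pi\otimes\chi_{\xi_1}$ with
respect to $\psi_{\xi_1}$.
\begin{enumerate}
\item
The representation $\tilde\pi$ is irreducible, cuspidal, holomorphic
of weight $k+\frac12$, and unramified outside $S_0$.
Each $\tilde\pi_v$ has a nonzero $\psi_{\xi_1}$-Whittaker functional,
unique up to a scalar, and lies in a packet of at most two
representations determined by $\pi_v$. If $\pi_v$ is a principal series,
$\tilde\pi_v$ is the irreducible genuine principal series attached to
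the same character and to $\psi$.
\item
Let $\sum c(\xi)\be(\xi z)$ correspond to a vector $\otimes w_v$ of
$\tilde\pi$ which has lowest weight at infinity and is spherical outside
$S_0$. Let $\xi\in\OO_{S_0}$ be totally positive, with $\xi/\xi_1$ a square
in $F_{S_0}$. If $c(\xi)\neq0$, then $L(\pi,\chi_\xi)\ne0$.
If $\xi$ is squarefree, then
$$|c(\xi)|^2=\xi^{k-\frac12}L(\pi,\chi_\xi)\prod_{v\in S_0}e_v(\xi).$$
Here $e_v$ is a function on $\xi_1F_v^{\times2}$. It is nonzero at $\xi$
exactly when the $\psi_\xi$-Whittaker functional is nonzero on $w_v$,
and $e_v(a^2\xi)=e_v(\xi)$ if $a$ is a unit and $m(a)$ fixes $w_v$.
\end{enumerate}
\end{thm}

\begin{prop}\label{prop2.2}
There is an integer $M$, divisible exactly by the places in $S_0$, with
the following property. Let $V\subset F_{S_0}^\times$ be the group of
local units congruent to $1$ modulo $M$, let $\Omega_0\subset C$ be a coset
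of $V^2$, and let $\pi\in\cA^+$ have weight $2k$.
Then there are $r\geq0$, a constant $C_\pi\neq0$, and a cusp form
$g=\sum c(\xi)\be(\xi z)$ of weight $k+\frac12$ on $\Gamma(M,2^rM)$ such
that, for totally positive $\xi\in\OO_{S_0}\cap\Omega_0$,
\begin{gather}
 c(\xi)\ne0\ \Longrightarrow\ L(\pi,\chi_\xi)\neq0,\label{eqn2.2}\\
 c(\xi)^2=C_\pi\,\xi^{k-\frac12}L(\pi,\chi_\xi)
 \quad\text{if $\xi$ is squarefree},\label{eqn2.3}\\
 c(\varpi^2\xi)=\varpi^k\left(\frac{\lambda_\pi(\varpi)}{\sqrt{\Nm\varpi}}
 -\Big(\frac{\xi}{\varpi}\Big)\frac1{\Nm\varpi}\right)c(\xi).
 \label{eqn2.4}
\end{gather}
In \eqref{eqn2.4}, $\varpi\equiv1\pmod M$ is any totally positive prime
element of $\OO$ not dividing $\xi$, and $\lambda_\pi$ denotes the Hecke
eigenvalue in the unitary normalization.
\end{prop}

\begin{proof}
If $L(\pi,\chi_\xi)=0$ for all squarefree $\xi$ in question, take $g=0$.
Otherwise choose such a $\xi_1$ with $L(\pi,\chi_{\xi_1})\ne0$, and apply
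Theorem \ref{thm2.1}. Let $\ell_v$ be the $\psi_{\xi_1}$-Whittaker
functional on $\tilde\pi_v$.
We choose vectors $w_v$ with $\ell_v(w_v)\ne0$ for $v\in S_0$.

Let $v$ be odd. Then $\tilde\pi_v$ either belongs to a finite list, or
is a principal series induced from a character of bounded conductor.
In the latter case we use a section with sufficiently small support in
the open Bruhat cell. Its level and its Jacquet integral are
independent of the unramified parameter. Since $\xi_1$ stays in the
compact set $C$, in both cases $w_v$ can be chosen with level bounded
independently of $\pi$ and $\xi_1$. This fixes the odd part of $M$.
We fix its $2$-part once and for all. Note that $V$ consists of
squares, so that $m$ is a homomorphism on $V$.

Let $v\mid2$. Take $w$ with $\ell_v(w)\ne0$, fixed by $m(V')$ for an open
subgroup $V'$ of $V_v$. Integrating the upper unipotent translates of
$w$ against a suitable Schwartz function, we obtain $w'$ with
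$$\ell_v(m(a)w')=\mathbf 1_{V'^2}(a^2)\,\ell_v(m(a)w)\qquad(a\in V_v).$$
As $-1\notin V_v$, the right hand side is $\ell_v(w)$ on $V'$ and is zero
elsewhere. Let $w_v$ be the average of $w'$ over $m(V_v)$.

The resulting form $g$ is on $\Gamma(M,2^rM)$ for some $r$.
Theorem \ref{thm2.1} gives \eqref{eqn2.2}, and gives \eqref{eqn2.3} with
$|c(\xi)|^2$ on the left. Since $\pi$ is stable under complex
conjugation, the form $\sum\overline{c(\xi)}\be(\xi z)$ belongs to the same
theta lift $\tilde\pi$. It is spherical outside $S_0$ and fixed by
$m(V)$. By the uniqueness of the local Whittaker functionals,
$\overline{c(\xi)}$ is a constant multiple of $c(\xi)$ on $\Omega_0$.
This proves \eqref{eqn2.3}. Finally, \eqref{eqn2.4} is the usual relation
expressing that $g$ is an eigenform of $T(\varpi^2)$ (see \cite{SH2}).
No further character occurs in it, because $\varpi$ is totally positive
and lies in $V$.
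\end{proof}

By Chevalley's theorem \cite{CV}, every subgroup of finite index in
$\OO^\times$ contains a congruence subgroup. We may thus choose a multiple
$M_1$ of $M$ such that
\begin{equation}\label{eqn2.5}
\begin{split}
 &\text{every unit congruent to $1$ modulo $M_1$ is the square of}\\
 &\text{a totally positive unit congruent to $1$ modulo $M$.}
\end{split}
\end{equation}
Let $S\supset S_0$ be the set of places dividing $M_1$.

\begin{defn}\label{defn2.1}
A cell is a subset
$\Omega=\Omega_0\times\prod_{v\in S\setminus S_0}\Omega_v$ of
$F_S^\times$, where $\Omega_0\subset C$ is a coset of $V^2$, and each
$\Omega_v$ is either the set of elements of valuation $0$ or the set of
elements of valuation $1$.
We write $\Xi$ for the set of totally positive elements of
$\OO_S\cap\Omega$.
\end{defn}

There are finitely many cells, and each $\xi$ in \eqref{eqn2.1} lies in
one of them. Until the end of the proof of Theorem \ref{thm5.1} we fix a
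cell $\Omega$ and a point $\xi_0\in\Omega$.

From the form in Proposition \ref{prop2.2} we delete all terms with
$\xi\notin\Omega$. This operation is a fixed finite linear combination of
upper unipotent translations at $S$. It commutes with $m(V)$ and with
the diagonal units at $S\setminus S_0$.
We therefore obtain, for each $\pi\in\cA^+$, a cusp form
\begin{equation}\label{eqn2.6}
 g_\pi=\sum_{\xi\in\Xi}c_\pi(\xi)\be(\xi z)
 \quad\text{on}\quad\Gamma(M,2^rM').
\end{equation}
Here $r$ depends on $\pi$, while $M'$ is a multiple of $M_1$, with the
same prime factors, which does not. Let $U\subset F_S^\times$ be the group
of local units congruent to $1$ modulo $M'$.
Enlarging $M'$, we may assume $U\Omega=\Omega$.
Let $\cP$ be the set of totally positive prime elements of $\OO$ lying
in $U$.

\section{A Noetherian ring}\label{sect3}

In this section we introduce a ring which carries the Hecke eigenvalues
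and the weights of all the forms we shall meet.

Fix an isomorphism $\CC\cong\overline\QQ_2$. For an integral vector $m$,
the map $\xi\mapsto\xi^m$ then extends to a continuous character of
$(F\otimes\QQ_2)^\times$. Let $V_2$ be the component of $V$ above $2$.
Let $G$ be the Galois group of the maximal extension of $F$ unramified
outside $S$ and infinity.

Besides $\cA^+$ we consider the set $\cA^-$ of unitary cuspidal
representations $\Pi$ of $GL_2(\mathbb A_F)$ with the following properties.
They are holomorphic of a weight $\kappa$ with all $\kappa_\sigma\geq3$
odd, their central characters $\omega_\Pi$ have finite order, and for some
$r$ they have a nonzero vector fixed by
$$K_r:=\left\{\begin{pmatrix}a&b\\c&d\end{pmatrix}\in GL_2(\widehat\OO)
 \ \Big|\ a\equiv d\equiv1\ (M'),\ \ b\equiv c\equiv0\ (2^rM')\right\}.$$
Note that $\omega_\Pi$ takes the value $1$ on the ideal $(\varpi)$ for every
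$\varpi\in\cP$. We recall three facts.
\begin{enumerate}
\item[(G1)]
To $\pi\in\cA^+$ and $\Pi\in\cA^-$ are attached continuous two-dimensional
representations of $G$ over finite extensions of $\QQ_2$
(\cite{CA,TA}). After a Tate twist we have, for $\fl\notin S$,
$$\operatorname{tr}\rho_\pi(\Fr_\fl)=\frac{\lambda_\pi(\fl)}{\sqrt{\Nm\fl}},
 \quad
 \operatorname{tr}\rho_\Pi(\Fr_\fl)=\lambda_\Pi(\fl),\quad
 \det\rho_\Pi(\Fr_\fl)=\omega_\Pi(\fl).$$
\item[(G2)]
These representations have only finitely many semisimplified reductions
modulo $2$. This is the usual finiteness at fixed tame level:
by the argument of Ash-Stevens \cite{AS}, the reduced eigenvalues all
occur in the cohomology with coefficients in $\overline\FF_2$ of one
Hilbert modular variety, whose level at $2$ is a pro-$2$ group.
\item[(G3)]
A continuous two-dimensional determinant of $G$ over a finite field has
a universal deformation ring. It is a complete Noetherian local ring,
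topologically generated by the coefficients of the characteristic
polynomials (Chenevier \cite{CH}; characteristic $2$ is allowed).
\end{enumerate}

Choose a finite extension $E$ of $\QQ_2$ containing all conjugates of $F$,
such that the reductions in (G2) are defined over its residue field
$\FF$. Let $A$ be its ring of integers, $\fm_A$ the maximal ideal, and
$q:=|\FF|$. Let $R_0$ be the product of the universal deformation
$A$-algebras of these reductions, with universal trace $t$ and universal
determinant $\delta$. Set
$$R:=R_0[[V_2]],\qquad
 R^-:=R/(\delta(\Fr_\varpi)-1\mid\varpi\in\cP).$$
Both rings are finite products of complete Noetherian local rings with
residue field $\FF$. If the component of $u\in F_S^\times$ above $2$ lies in
$V_2$, we write $[u]$ for its image in $R$.
We have continuous $A$-algebra homomorphisms
\begin{align*}
 \phi_\pi&:R\to\overline\QQ_2,& t&\mapsto\operatorname{tr}\rho_\pi,&
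 [u]&\mapsto u^k &&(\pi\in\cA^+),\\
 \phi_\Pi&:R^-\to\overline\QQ_2,& t&\mapsto\operatorname{tr}\rho_\Pi,&
 [u]&\mapsto u^{(\kappa-1)/2} &&(\Pi\in\cA^-).
\end{align*}

Let $\iota:U\to G^{\mathrm{ab}}$ be the reciprocity map, with the sign
chosen so that $\iota(\varpi)=\Fr_\varpi$ for $\varpi\in\cP$. Its image is
open. Consider the profinite group
$$G^\sharp:=\{(x,u)\in G\times U\mid x=\iota(u)\text{ in }G^{\mathrm{ab}}\}.$$
Its projections to $G$ and to $V_2$ have open images.

\begin{lem}\label{lem3.1}
Every nonempty open subset of $G^\sharp$ contains pairs
$(\Fr_\varpi,\varpi)$ with $\varpi\in\cP$, for infinitely many prime ideals
$(\varpi)$ and suitable choices of the Frobenius elements.
\end{lem}
\begin{proof}
Let $(x,u)\in G^\sharp$ and $j\geq1$. By Chebotarev's theorem, infinitely
many primes $\fl$ have a Frobenius element close to $x$. If it is close
enough, the narrow ray class of $\fl$ modulo $M'^j$ is given by
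$\iota(u)$. Then $\fl$ has a totally positive generator congruent to $u$
modulo $M'^j$.
\end{proof}

For $\varpi\in\cP$ we put
$$y_\varpi:=[\varpi]^2\big(t(\Fr_\varpi)^2-1\big)\in R^-.$$

\begin{lem}\label{lem3.2}
There are $\varpi_1,\ldots,\varpi_n\in\cP$ such that $R^-$ is a finite
module over $A[[Z_1,\ldots,Z_n]]$, where $Z_i$ acts as
$y_{\varpi_i}^q-y_{\varpi_i}$.
\end{lem}
\begin{proof}
Let $J$ be the ideal of $R^-$ generated by $\fm_A$ and all
$y_\varpi^q-y_\varpi$. It lies in the Jacobson radical, and finitely many
of these elements generate it. By the topological Nakayama lemma it is
enough to show that $R^-/J$ is finite. For this we show that every
integral domain $D$ which is a quotient of $R^-/J$ equals $\FF$.

The ring $D$ is a local $\FF$-algebra with residue field $\FF$, so $\FF$
is algebraically closed in $D$. Each $y_\varpi$ maps into $\FF$.
By Lemma \ref{lem3.1} and continuity, for all $(x,u)\in G^\sharp$ we have
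$\delta(x)=1$ and $[u]^2(t(x)^2-1)\in\FF$ in $D$.
The latter function equals $3=1$ at the identity, and hence on an open
subgroup $G'$ of $G^\sharp$.

Let $(x,u)\in G'$, and let $\alpha,\alpha^{-1}$ be the roots of the
characteristic polynomial of $x$ in an algebraically closed field
containing $D$. Considering the powers of $(x,u)$, we obtain
$$([u]^2\alpha^2)^j+([u]^2)^j+([u]^2\alpha^{-2})^j+1=0\qquad(j\in\ZZ).$$
Distinct characters of $\ZZ$ are linearly independent, so these four
characters coincide in pairs. In particular two of the first three
coincide, which gives $\alpha^4=1$. In characteristic $2$ this means
$\alpha=1$, and it follows that $[u]=1$.

The projections of $G'$ have finite index in $G$ and in $V_2$.
Thus the characteristic roots of all $x\in G$, and the elements $[u]$ for
all $u\in V_2$, are roots of unity. Hence all $t(x)$, $\delta(x)$ and $[u]$
lie in $\FF$. They generate $D$ topologically, so $D=\FF$.
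\end{proof}

\section{Forms of integral weight modulo two}\label{sect4}

In this section we prove the finiteness statement on which the
theorems rest.

\begin{defn}\label{defn4.1}
Let $\cE$ be the set of functions $\bar a:\Xi\to\FF$ satisfying the
following two conditions.
\begin{enumerate}
\item
There is a finite sum $h$ of cusp forms on some $\Gamma(M,2^rM')$, of
possibly different weights $\kappa$ with all $\kappa_\sigma\geq3$ odd,
such that for each $\xi\in\Xi$ the coefficient $a(\xi)$ of $\be(2\xi z)$ in
$h$ lies in $A$ and reduces to $\bar a(\xi)$.
\item
There is a function $\mu:\cP\to\FF$ such that
$\bar a(\varpi^2\xi)=\mu(\varpi)\bar a(\xi)$ whenever $\varpi\nmid\xi$.
\end{enumerate}
\end{defn}

The individual summands of $h$ need not have integral coefficients.

\begin{prop}\label{prop4.1}
The set $\cE$ is finite.
\end{prop}
\begin{proof}
The cell $\Omega$ is a finite union of cosets of $U$. We fix one of them,
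let $\Xi'$ be its intersection with $\Xi$, and show that there are
finitely many possibilities for the restriction of $\bar a$ to $\Xi'$.

Define a multiplicative function $T$ on the nonzero ideals of $\OO_S$,
with values in $R^-$, by
$$\sum_{j\geq0}T(\fl^j)X^j=
 \big(1-t(\Fr_\fl)X+\delta(\Fr_\fl)X^2\big)^{-1},$$
and put
$$\ba(\xi):=[\xi/\xi_0]\,T(\xi\OO_S)\qquad(\xi\in\Xi').$$
Then
\begin{equation}\label{eqn4.1}
 \ba(\varpi^2\xi)=y_\varpi\ba(\xi)\qquad(\varpi\in\cP,\ \varpi\nmid\xi).
\end{equation}
Let $\cL$ be the closed $A$-submodule of $R^-$ spanned by the $\ba(\xi)$.
It does not depend on $\bar a$.

Let $\bar a\in\cE$, with $h$ and $\mu$ as in Definition \ref{defn4.1}.
By \eqref{eqn2.5}, each element of $GL_2(F)\cap K_r$ is the product of a
totally positive scalar unit and an element of $\Gamma(M,2^rM')$.
Hence each summand of $h$ defines an adelic cusp form of level $K_r$,
which we take to be zero on the other connected components.
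This form is a finite sum of $K_r$-fixed vectors in representations
$\Pi\in\cA^-$.

The Whittaker function of such a vector is spherical outside $S$, and is
invariant under $\mathrm{diag}(U,1)$. Its Fourier coefficient at $2\xi$,
for $\xi\in\Xi'$, is therefore a constant multiple of
$$\xi^{\kappa/2}\,\Nm(\xi\OO_S)^{-1/2}\lambda_\Pi(\xi\OO_S).$$
As $\Nm(\xi\OO_S)/\Nm\xi$ is constant on $\Xi'$, this is a constant
multiple of $\phi_\Pi(\ba(\xi))$. Consequently
\begin{equation}\label{eqn4.2}
 a(\xi)=\Lambda(\ba(\xi))\qquad(\xi\in\Xi'),
\end{equation}
where $\Lambda$ is a finite linear combination of the maps $\phi_\Pi$.
In particular $\Lambda$ is continuous and $A$-linear.
It maps $\cL$ into $A$, and we let $\bar\Lambda:\cL\to\FF$ be its reduction.

Fix $\varpi\in\cP$ and $\xi\in\Xi'$, where now $\varpi$ may divide $\xi$.
By Lemma \ref{lem3.1} there is a sequence $\eta_1,\eta_2,\ldots$ in $\cP$,
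generating distinct primes which do not divide $\xi$, such that
$y_{\eta_i}\to y_\varpi$. Passing to a subsequence, we may assume that
$\mu(\eta_i)$ is a constant $\mu_0\in\FF$. By \eqref{eqn4.1},
$$y_\varpi^j\,\ba(\xi)=\lim_{i\to\infty}
 \ba(\eta_{i+1}^2\cdots\eta_{i+j}^2\,\xi)\qquad(j\geq1).$$
This shows that $y_\varpi\cL\subset\cL$, and that
$\bar\Lambda(y_\varpi^j\ba(\xi))=\mu_0^j\,\bar a(\xi)$.
Since $\mu_0^q=\mu_0$, the map $\bar\Lambda$ vanishes on
$(y_\varpi^q-y_\varpi)\cL$.

It follows that $\cL$ is a submodule of $R^-$ over the Noetherian ring
$A[[Z_1,\ldots,Z_n]]$ of Lemma \ref{lem3.2}, and so is finitely generated.
Moreover $\bar\Lambda$ factors through
$$\cL/(\fm_A,Z_1,\ldots,Z_n)\cL,$$
a finite group independent of $\bar a$. This proves the proposition.
\end{proof}

\section{Proofs of Theorems \ref{thm1.1} and \ref{thm1.2}}\label{sect5}

By (R1), for each $\pi\in\cA^+$ there is a finite extension $E_\pi$ of $E$
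containing $\phi_\pi(R)$ and the coefficients of $g_\pi$, and these
coefficients are bounded. Let $A_\pi$ be the ring of integers of $E_\pi$.
We scale $g_\pi$ so that its coefficients lie in $A_\pi$ and, unless
$g_\pi=0$, one of them is a unit.

The ring $R$ acts on the compact group $\prod_{\pi}A_\pi$ through the maps
$\phi_\pi$. For $\xi\in\Xi$, set
$$\bc(\xi):=\big(c_\pi(\xi)\big)_{\pi\in\cA^+}\in\prod_{\pi\in\cA^+}A_\pi.$$

\begin{thm}\label{thm5.1}
The elements $\bc(\xi)$, $\xi\in\Xi$, span a finitely generated
$R$-module.
\end{thm}
\begin{proof}
Partition $\cA^+$ into finitely many subsets according to the class of
the vector $k$ modulo $2$. Since $R$ is Noetherian, it suffices to treat
the coordinates in one of these subsets.
Let $\cN$ be the closed $R$-module spanned by the $\bc(\xi)$, restricted
to these coordinates.

Let $\fm$ be a maximal ideal of $R$, and let $l:\cN\to\FF$ be a continuous
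$A$-linear map which vanishes on $\fm\cN$. We claim that
\begin{equation}\label{eqn5.1}
 \text{the function }\ \bar a(\xi):=l(\bc(\xi))^2\ \text{ belongs to }\cE.
\end{equation}

By continuity, $l$ factors through the image of $\cN$ in a finite product
$\prod_{\pi\in B}A_\pi$. This image is a free $A$-module, so $l$ lifts to
an $A$-linear map from it to $A$. The lift extends to an $E$-linear form
on $\prod_{\pi\in B}E_\pi$, which can be written as
$(x_\pi)\mapsto\sum_\pi\operatorname{Tr}_{E_\pi/E}(\alpha_\pi x_\pi)$. Put
$$g:=\sum_{\pi\in B}\ \sum_{\tau:E_\pi\to\overline\QQ_2}
 \tau(\alpha_\pi)\,g_\pi^\tau,$$
where $\tau$ runs over the $E$-embeddings.
The coefficients of $g$ are supported on $\Xi$, lie in $A$, and reduce to
$l(\bc(\xi))$.

By (R2), each $g_\pi^\tau$ is a cusp form of the same weight and level as
$g_\pi$. Hence $g^2$ is a finite sum of cusp forms on some
$\Gamma(M,2^rM')$, of weights $k+k'+1$. All components of these weights
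are odd and at least $3$, because $k\equiv k'\pmod2$. Furthermore
$$g^2\equiv\sum_{\xi\in\Xi}l(\bc(\xi))^2\,\be(2\xi z)\pmod{\fm_A}.$$
This is the condition (1) of Definition \ref{defn4.1}.
Next, \eqref{eqn2.4} says that
$$\bc(\varpi^2\xi)=[\varpi]\left(t(\Fr_\varpi)
 -\Big(\frac\xi\varpi\Big)\frac1{\Nm\varpi}\right)\bc(\xi)
 \qquad(\varpi\in\cP,\ \varpi\nmid\xi).$$
The quadratic symbol is $\pm1$, so modulo $\fm$ the factor on the right is
independent of $\xi$. This gives the condition (2), and \eqref{eqn5.1} is
proved.

The map $l$ is determined by $\fm$ and $\bar a$.
By Proposition \ref{prop4.1} there are only finitely many such $l$.
Thus $\cN/\fm\cN$ is finite for each of the finitely many $\fm$, and the
topological Nakayama lemma shows that $\cN$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1.2}]
Write each $\chi\in\cY$ in the form \eqref{eqn2.1}. After dividing $\cY$
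into finitely many parts, we may assume that $s$ is fixed and that $\xi$
runs over a set $Y$ of squarefree elements of one cell.

By Theorem \ref{thm5.1}, the $R$-module spanned by the $\bc(\xi)$ with
$\xi\in Y$ is spanned by those with $\xi$ in a finite subset $Y_0$.
If one coordinate of $\bc(\xi)$ vanishes for all $\xi\in Y_0$, it
therefore vanishes for all $\xi\in Y$.
By \eqref{eqn2.3}, the coordinate indexed by $\pi\otimes\chi_s$ vanishes
if and only if $L(\pi,\chi_{s\xi})=0$. The theorem follows.
\end{proof}

Before proving Theorem \ref{thm1.1}, we record a fact about signs.
For $\pi\in\cA$ and $\chi\in\cQ$, the root number of $\pi\otimes\chi$ is
$$\prod_v\varepsilon(\pi_v\otimes\chi_v)\chi_v(-1).$$
The factor at a finite place outside $S_0$ is $1$. The factor at a real
place changes sign when $\chi_v$ is changed, since the discrete series is
invariant under twisting by the sign character. Hence (N) gives:
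\begin{enumerate}
\item[(N$'$)]
for every $\pi\in\cA$ there is $\chi\in\cQ$, with any prescribed
components at the finite places in $S$, such that $L(\pi,\chi)\neq0$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm1.1}]
The assertion (1) follows from (N$'$) and Theorem \ref{thm1.2} with
$\cY=\cQ$.

For (2), fix a cell. For squarefree $\xi\in\Xi$ put
$\bb(\xi):=[\xi/\xi_0]^{-1}\bc(\xi)^2$, the square being taken in each
coordinate. By \eqref{eqn2.3}, the coordinate of $\bb(\xi)$ at
$\pi\in\cA^+$ is
\begin{equation}\label{eqn5.2}
 b_\pi(\xi)=C'_\pi\,(\Nm\xi)^{-1/2}L(\pi,\chi_\xi),\qquad C'_\pi\ne0.
\end{equation}
The Noetherian ring $R\,\widehat\otimes_AR$ acts on functions of the pair
$(\pi,\pi')$ through $\phi_\pi\otimes\phi_{\pi'}$.
By Theorem \ref{thm5.1}, the functions
$$(\pi,\pi')\mapsto c_\pi(\xi_1)c_\pi(\xi_2)c_{\pi'}(\xi_3)c_{\pi'}(\xi_4)
 \qquad(\xi_1,\ldots,\xi_4\in\Xi)$$
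span a finitely generated module over this ring. It contains
$$\Delta_{\xi,\xi'}(\pi,\pi'):=
 b_\pi(\xi)b_{\pi'}(\xi')-b_\pi(\xi')b_{\pi'}(\xi)$$
for all squarefree $\xi,\xi'\in\Xi$. Hence there is a finite set $Y_0$ of
squarefree elements such that the $\Delta_{\xi,\xi'}$ with
$\xi,\xi'\in Y_0$ span the same module as all the $\Delta_{\xi,\xi'}$.
We enlarge $Y_0$ so that the $\bc(\xi)$ with $\xi\in Y_0$ also span the same
module as all $\bc(\xi)$ with $\xi$ squarefree.

Suppose that $\pi,\pi'\in\cA^+$ satisfy
\begin{equation}\label{eqn5.3}
 L(\pi,\chi_\xi)=\beta L(\pi',\chi_\xi)
\end{equation}
for all $\xi\in Y_0$. We show that \eqref{eqn5.3} holds for all squarefree
$\xi\in\Xi$. If both sides vanish on $Y_0$, they vanish for all such
$\xi$. Otherwise choose $\xi'\in Y_0$ where they are nonzero.
By \eqref{eqn5.2} and the choice of $Y_0$, we have
$\Delta_{\xi,\xi'}(\pi,\pi')=0$ for all squarefree $\xi\in\Xi$, and this is
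\eqref{eqn5.3}.

Now let $\cX$ contain the characters $\chi_{s\xi}$ for all $s\in\Sigma$ and
all $\xi$ in the sets $Y_0$ of the various cells.
Let $\pi,\pi'\in\cA$ satisfy the hypothesis of (2). We apply the preceding
paragraph to $\pi\otimes\chi_s$ and $\pi'\otimes\chi_s$.
In view of \eqref{eqn2.1}, we obtain $L(\pi,\chi)=\beta L(\pi',\chi)$ for
every $\chi\in\cQ$. Then $\pi=\pi'$ by (D).
\end{proof}

\section{An application to the number of nonvanishing twists}\label{sect6}

For a single newform over $\QQ$, Ono and Skinner \cite{OS} showed that
the number of nonvanishing quadratic twists of conductor at most $X$ is
$\gg X/\log X$, with constants depending on the form.
We combine their method of exchanging a prime factor with
Proposition \ref{prop4.1}, and obtain constants which do not depend on it.

\begin{thm}\label{thm6.1}
There are constants $c>0$ and $X_0$, depending only on $F$ and $\fn$,
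such that for all $\pi\in\cA$ and all $X\geq X_0$,
$$\#\{\chi\in\cQ\mid\Nm(\operatorname{cond}\chi)\leq X,\
 L(\pi,\chi)\ne0\}\ \geq\ \frac{cX}{\log X}.$$
\end{thm}
\begin{proof}
Recall the rational prime $p_0$ from Section \ref{sect2}. It is a totally
positive $S_0$-unit, and it is not a square at the places dividing it.
By (N$'$) there is $\chi$ with $L(\pi,\chi)\ne0$ which is unramified at
$S\setminus S_0$ and satisfies $\prod_{v\in S_0}\chi_v(p_0)=-1$.
Write $\chi=\chi_{s\xi_1}$ as in \eqref{eqn2.1}, and let $\Omega$ be the
cell containing $\xi_1$.

The product formula for the Hilbert symbol gives
$\prod_{v\in S_0}(s,p_0)_v=1$. Hence every $\xi\in\Xi$ is a unit at
$S\setminus S_0$ and satisfies $\prod_{v\in S_0}(\xi,p_0)_v=-1$.
By the product formula again, every $\xi\in\Xi$ has odd valuation at some
prime outside $S$.

Put $\pi_1:=\pi\otimes\chi_s$. By \eqref{eqn2.3} we have $g_{\pi_1}\ne0$,
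so one of its coefficients is a unit. Project $\cN$ to the coordinate
$\pi_1$, reduce to the residue field of $A_{\pi_1}$, and apply an
$\FF$-linear form which is nonzero on that coefficient.
By \eqref{eqn5.1} and \eqref{eqn2.2}, we obtain a nonzero $\bar a\in\cE$
such that
$$\bar a(\xi)\ne0\ \Longrightarrow\ L(\pi,\chi_{s\xi})\ne0.$$
There are only finitely many triples $(s,\Omega,\bar a)$.
It therefore suffices to prove the bound with constants depending on
this triple.

Choose $\xi$ with $\bar a(\xi)\ne0$, and a prime $\fl\notin S$ at which
$\xi$ has odd valuation $e$. Let $\fl'\notin S$ be a prime not dividing
$\xi$ which has a Frobenius element sufficiently close to $\Fr_\fl$ in $G$.
Then $\fl'\fl^{-1}$ has a totally positive generator $\alpha$ which is close
to $1$ in $U$. Set $\xi':=\alpha^e\xi$. It lies in $\Xi$, in the same coset
of $U$ as $\xi$, and its ideal is obtained from that of $\xi$ by replacing
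$\fl^e$ with $\fl'^e$. Thus $\ba(\xi')$ is close to $\ba(\xi)$, and
\eqref{eqn4.2} gives $\bar a(\xi')=\bar a(\xi)\ne0$.

By Chebotarev's theorem these primes $\fl'$ have positive density.
They give distinct characters $\chi_{s\xi'}$, whose conductors have norm
$O(\Nm\fl')$. This proves the theorem.
\end{proof}

\end{document}
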